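# An elementary proof of the exact Hausdorff measure of the range of an anisotropic Gaussian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luan and Xiao proved that $r^Q\log\log(1/r)$ is the exact Hausdorff measure function for the range of a strongly locally nondeterministic Gaussian field with stationary increments in dimension $d>Q$. We give a short, self-contained proof. The difficult half, finiteness of the measure, is reduced to a second moment computation over dyadic scales. The proof uses no spectral representation, small ball theorem, Gaussian concentration or correlation inequality, or sharp modulus of continuity.

## 1. Introduction

Fix $H_1,\dots,H_N\in(0,1)$ and put
$$
I=[0,1]^N,\qquad \rho(u)=\sum_{j=1}^N|u_j|^{H_j},\qquad Q=\sum_{j=1}^N\frac1{H_j},\qquad \varphi(r)=r^Q\log\log\frac1r .
$$
Let $Y$ be a real centered Gaussian field on $\mathbb R^N$ with stationary increments and $Y(0)=0$. Assume that there are constants $K,\kappa>0$ such that the following hold.

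**(C1)** For all $s,t\in I$,
$$K^{-1}\rho(s-t)\le\|Y(s)-Y(t)\|_2\le K\rho(s-t).$$

**(C2)** For all $p\ge1$ and $u,t_1,\dots,t_p\in I$, with $t_0=0$,
$$\operatorname{Var}\big(Y(u)\mid Y(t_1),\dots,Y(t_p)\big)\ge\kappa\min_{0\le i\le p}\rho(u-t_i)^2 .$$

Let $X=(X_1,\dots,X_d)$ consist of independent copies of $Y$, in a version that is continuous on $I$. Write $B(x,r)$ for the open Euclidean ball, and define the Hausdorff measure
$$
\mathcal H^\varphi(E)=\lim_{\varepsilon\to0}\ \inf\Big\{\sum_i\varphi(2r_i):\ E\subset\bigcup_iB(x_i,r_i),\ r_i<\varepsilon\Big\}.
$$

**Theorem (Luan and Xiao [6, Theorem 1.1]).** *If $d>Q$, there are deterministic constants $0<c\le C<\infty$ such that*
$$c\le\mathcal H^\varphi(X(I))\le C\qquad\text{almost surely.}$$

### Previous proofs

The Brownian case was completed by Ciesielski and Taylor [1], and Goldman [3] treated Lévy's multiparameter Brownian motion. Talagrand [7] found a considerably simpler proof that covers fractional Brownian motion. Xiao [10] extended it to approximately isotropic fields, and Luan and Xiao [6] to the setting above.

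To my knowledge, Talagrand's method is still the simplest known for the upper bound. It also underlies the later work of Dalang, Mueller and Xiao [2] and of Lee [5]. The method finds a scale at which the *maximal oscillation* of $X$ near a given point is unusually small. To do so, it splits the field into independent frequency bands, applies a small ball theorem to each band, and controls the other bands uniformly by Gaussian concentration.

### What is new

The theorem is not new. The contribution is the proof of the upper bound, and in particular of Proposition 3.

We place $m$ boxes of volume $r^Q$ in a row starting at $t$. We ask only that $X$ send a fixed fraction of their union to within $O(r)$ of $X(t)$. This is detected by a product of $m$ Gaussian kernels, whose mean is at least $e^{-Cm}$ by Hadamard's determinant inequality. The products at distant scales are nearly uncorrelated. By Chebyshev's inequality, one of $n$ scales is therefore likely to succeed with $m$ of order $\log n$. This is the factor $\log\log(1/r)$.

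| Ingredient in [6] | Replacement here |
|---|---|
| Spectral representation and truncation inequalities (Lemma 3.5) | A telescoping sum |
| Talagrand's small ball theorem (Lemmas 3.3, 3.4) | Hadamard's inequality |
| Independent bands, Gaussian isoperimetry and entropy bounds (Lemma 3.2, Proposition 3.7) | Chebyshev's inequality |
| Uniform modulus of continuity (Lemma 3.8) | Kolmogorov's moment bound and Cauchy–Schwarz |

Two parts of the argument are borrowed. Covering a range by sets of large occupation measure goes back at least to Taylor [9]. It was used for Gaussian fields by Talagrand [8] and, in the critical dimension, by Hakiki, Lee and Xiao [4]. The lower bound in Section 5 is the usual sojourn time argument of [1, 7, 6], included so that the proof is complete.

### Notation

Let $\lambda$ be Lebesgue measure on $\mathbb R^N$. The occupation measure
$$\mu(E)=\lambda\{s\in I:X(s)\in E\}$$
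is a random probability measure on $\mathbb R^d$. In any dimension we write $G(x)=e^{-|x|^2/2}$. Constants depend only on $N,d,H_1,\dots,H_N,K,\kappa$ unless indicated, and $C$ may change from line to line.

We use that $\varphi(\theta r)\le\theta^Q\varphi(r)$ when $\theta\ge1$ and $\theta r$ is small. Also, any $u$ with $\rho(u)\le1$ is a difference of two points of $I$. So (C1) and stationarity of increments give
$$
\|Y(w+u)-Y(w)\|_2\le K\rho(u)\qquad(w\in\mathbb R^N,\ \rho(u)\le1).\tag{1}
$$

## 2. Two lemmas

The first lemma consists of two standard Gaussian computations.

**Lemma 1.** *Let $U=(U_1,\dots,U_m)$ and $V=(V_1,\dots,V_m)$ be centered and jointly Gaussian, and put $U_0=0$.*

*(a) If $\operatorname{Var}(U_i-U_{i-1})\le\sigma^2$ for $1\le i\le m$, then $\mathbb E\,G(U)\ge(\sigma^2+2)^{-m/2}$.*

*(b) $\big|\operatorname{Cov}(G(U),G(V))\big|\le\sum_{i,j}|\mathbb E\,U_iV_j|$.*

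*Proof.* Let $g,g'$ be standard Gaussian vectors in $\mathbb R^m$, independent of each other and of $(U,V)$.

(a) Diagonalizing the covariance matrix $\Sigma$ of $U$ gives $\mathbb E\,G(U)=\det(\mathrm{Id}+\Sigma)^{-1/2}$. The matrix $\mathrm{Id}+\Sigma$ is the covariance matrix of $U+g$. Pass to the differences $(U_i+g_i)-(U_{i-1}+g_{i-1})$, where $g_0=0$. This linear map has determinant one, and each difference has variance at most $\sigma^2+2$. By Hadamard's inequality, the determinant of a covariance matrix is at most the product of its diagonal entries. Hence $\det(\mathrm{Id}+\Sigma)\le(\sigma^2+2)^m$.

(b) We have $G(x)=\mathbb E\,e^{\mathrm i\langle g,x\rangle}$. Integrating first over $(U,V)$ gives
$$\operatorname{Cov}(G(U),G(V))=\mathbb E_{g,g'}\big[e^{-a}-e^{-b}\big],$$
where, with $g,g'$ held fixed,
$$
a=\tfrac12\operatorname{Var}\big(\langle g,U\rangle+\langle g',V\rangle\big),\qquad
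b=\tfrac12\operatorname{Var}\langle g,U\rangle+\tfrac12\operatorname{Var}\langle g',V\rangle .
$$
Since $a,b\ge0$,
$$|e^{-a}-e^{-b}|\le|a-b|=\Big|\sum_{i,j}g_ig_j'\,\mathbb E\,U_iV_j\Big|.$$
Now use $\mathbb E|g_ig'_j|\le1$. ∎

The second lemma says that increments of very different sizes are nearly orthogonal. Put $\gamma=\max_jH_j$ and $\beta=(1-\gamma)/2\in(0,\frac12)$.

**Lemma 2.** *If $0<b\le a\le1$, $\rho(u)\le a$ and $\rho(v)\le b$, then*
$$|\mathbb E\,Y(u)Y(v)|\le4K^2ab\,(b/a)^\beta .$$

*Proof.* Let $\ell=\lfloor\sqrt{a/b}\rfloor$. For $0\le i\le\ell$ we have $\rho(iv)\le\ell^\gamma b\le\ell b\le1$. For $0\le i<\ell$ put
$$\xi_i=Y((i+1)v)-Y(iv),\qquad\eta_i=Y(u+iv)-Y(u)-Y(iv).$$
By (1), $\|\xi_i\|_2\le Kb$ and $\|\eta_i\|_2\le2K\ell b$. Stationarity of increments under the shift $iv$ gives
$$
\mathbb E\,Y(u)Y(v)=\mathbb E\big[(Y(u+iv)-Y(iv))\,\xi_i\big]=\mathbb E\,Y(u)\xi_i+\mathbb E\,\eta_i\xi_i .
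$$
Average over $i$. Since $\sum_i\xi_i=Y(\ell v)$, Cauchy–Schwarz yields
$$
|\mathbb E\,Y(u)Y(v)|\le\frac{Ka\cdot K\ell^\gamma b}{\ell}+2K^2\ell b^2=K^2ab\Big(\ell^{\gamma-1}+\frac{2\ell b}a\Big).
$$
As $\frac12\sqrt{a/b}\le\ell\le\sqrt{a/b}$, each term in the last bracket is at most $2(b/a)^\beta$. ∎

## 3. Most points lie in a heavy ball

**Proposition 3.** *There are constants $c_0>0$, $L\ge1$ and $n_0$ with the following property. Call a ball $B(x,R)$ heavy if $\mu(B(x,R))\ge c_0\varphi(R)$. For every $t\in I$ and $n\ge n_0$, with probability at least $1-n^{-1/3}$, at least one of the balls*
$$B(X(t),L2^{-k}),\qquad n<k\le2n,$$
*is heavy.*

*Proof.* Set
$$
\alpha=(4N^2K^2+2)^{-d/2},\qquad L=\sqrt{2\log(4/\alpha)},\qquad m=\Big\lfloor\frac{\log n}{4\log(1/\alpha)}\Big\rfloor ,
$$
so that $\alpha^m\ge n^{-1/4}$. Take $n$ large enough that $m\ge1$ and $2Nm2^{-n}\le1$.

**A row of boxes.** Let $\epsilon_j=1$ if $t_j\le\frac12$, and $\epsilon_j=-1$ otherwise. For $n<k\le2n$, $r=2^{-k}$ and $1\le i\le m$, let
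$$
R_{k,i}=\Big\{t+\big(\epsilon_jr^{1/H_j}x_j\big)_{j\le N}:\ x\in[i-1,i]\times[0,1]^{N-1}\Big\}.
$$
For each $k$, these $m$ boxes lie in $I$, have disjoint interiors, and have volume $r^Q$ each. If $s_i\in R_{k,i}$ and $s_0=t$, then
$$
\rho(s_i-s_{i-1})\le2Nr,\qquad\rho(s_i-t)\le Nmr.\tag{2}
$$
Define
$$
W_k=\prod_{i=1}^m\ \frac1{r^Q}\int_{R_{k,i}}G\Big(\frac{X(s)-X(t)}r\Big)\,ds .
$$
Equivalently, $W_k$ is the average of $G(U_{k,\mathbf s})$ over $\mathbf s=(s_1,\dots,s_m)\in\prod_iR_{k,i}$, where
$$U_{k,\mathbf s}=\big(2^k(X(s_i)-X(t))\big)_{i\le m}\in\mathbb R^{md}.$$

**Mean.** By (1) and (2), Lemma 1(a) applies with $\sigma=2NK$ to each of the $d$ independent coordinates of $X$. Hence $\mathbb E\,G(U_{k,\mathbf s})\ge\alpha^m$ for every $\mathbf s$, and so
$$\mathbb E\,W_k\ge\alpha^m.$$

**Covariance.** Let $n<k\le k'\le2n$. Different coordinates of $X$ are independent, so at most $dm^2$ of the covariances between an entry of $U_{k,\mathbf s}$ and an entry of $U_{k',\mathbf s'}$ are nonzero. Each of these has the form
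$$2^{k+k'}\,\mathbb E\,Y(s_i-t)Y(s'_j-t).$$
By (2), Lemma 2 applies with $a=Nm2^{-k}$ and $b=Nm2^{-k'}$, and bounds this in absolute value by $Cm^22^{-\beta(k'-k)}$. Apply Lemma 1(b) in $\mathbb R^{md}$ and average over $\mathbf s$ and $\mathbf s'$ to get
$$|\operatorname{Cov}(W_k,W_{k'})|\le Cm^42^{-\beta(k'-k)}.$$
Thus $\operatorname{Var}\big(\sum_kW_k\big)\le Cm^4n$. Chebyshev's inequality gives, for $n$ large and uniformly in $t$,
$$
\mathbb P\Big(\sum_{n<k\le2n}W_k<\tfrac12n\alpha^m\Big)\le\frac{Cm^4}{n\alpha^{2m}}\le\frac{Cm^4}{\sqrt n}\le n^{-1/3}.
$$

**Conclusion.** Outside this event, some $k$ satisfies $W_k\ge\alpha^m/2\ge(\alpha/2)^m$. Put $r=2^{-k}$. The choice of $L$ gives $G(x)\le\mathbf 1_{\{|x|<L\}}+\alpha/4$. By the inequality of arithmetic and geometric means,
$$
\frac\alpha2\le W_k^{1/m}\le\frac1{mr^Q}\sum_{i=1}^m\int_{R_{k,i}}G\Big(\frac{X(s)-X(t)}r\Big)ds\le\frac{\mu(B(X(t),Lr))}{mr^Q}+\frac\alpha4 .
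$$
Therefore $\mu(B(X(t),Lr))\ge\frac\alpha4mr^Q$. On the other hand, $\varphi(Lr)\le L^Qr^Q\log(2n)$, and $m/\log(2n)$ has a positive limit as $n\to\infty$. So the ball is heavy for a suitable constant $c_0$. ∎

## 4. The upper bound

Let $n$ be large and $\delta=2^{-3n}$. Cover $I$ by at most $2^N\delta^{-Q}$ boxes
$$J=t_J+\prod_j[0,\delta^{1/H_j}]\subset I,$$
with overlaps allowed. Put
$$D_J=\delta+\max_{s\in J}|X(s)-X(t_J)|,$$
so that $X(J)\subset B(X(t_J),D_J)$. Kolmogorov's classical argument gives
$$
\|D_J\|_p\le C_p\,\delta\qquad(1\le p<\infty).\tag{3}
$$

Here are the details. The field $Z(x)=\delta^{-1}X\big(t_J+(\delta^{1/H_j}x_j)_j\big)$ on $I$ satisfies $\|Z(x)-Z(y)\|_p\le C_p\rho(x-y)$. Let $M_l$ be the maximum of $|Z(x)-Z(y)|$ over $x,y\in I\cap2^{-l}\mathbb Z^N$ with $\max_j|x_j-y_j|\le2^{-l}$. There are at most $C2^{lN}$ such pairs, so $\|M_l\|_p\le C_p2^{l(N/p-\min_jH_j)}$. By continuity, $\max_x|Z(x)-Z(0)|\le\sum_{l\ge0}M_l$. This proves (3) for large $p$, and hence for all $p$.

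Call $J$ *good* if $D_J\le2^{-2n}$ and one of the balls $B(X(t_J),L2^{-k})$, $n<k\le2n$, is heavy. Otherwise call $J$ *bad*. By Proposition 3, (3) and Markov's inequality,
$$
\mathbb P(J\text{ is bad})\le n^{-1/3}+C2^{-n}\le Cn^{-1/3}.\tag{4}
$$

**Good boxes.** The image of each good box lies in a heavy ball of radius at most $L2^{-n}$. Go through these finitely many balls in order of decreasing radius, and keep a ball if it is disjoint from those already kept. The kept balls $B(x_i,r_i)$ are disjoint, and the balls $B(x_i,3r_i)$ cover the images of all good boxes. (This is Vitali's covering lemma.) Their cost is
$$
\sum_i\varphi(6r_i)\le6^Q\sum_i\varphi(r_i)\le\frac{6^Q}{c_0}\sum_i\mu(B(x_i,r_i))\le\frac{6^Q}{c_0}.
$$

**Bad boxes.** Cover the image of each bad box by $B(X(t_J),D_J)$, and put
$$S_n=\log(3n)\sum_{J\text{ bad}}D_J^Q.$$
By Cauchy–Schwarz, (3) and (4),
$$
\mathbb E\,S_n\le\log(3n)\sum_J\big(\mathbb E\,D_J^{2Q}\big)^{1/2}\,\mathbb P(J\text{ is bad})^{1/2}\le Cn^{-1/6}\log(3n)\longrightarrow0 .
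$$
By Fatou's lemma, almost surely $S_n\to0$ along some random subsequence. Along it the radii $D_J\le S_n^{1/Q}$ of the bad balls tend to zero. Since $D_J\ge2^{-3n}$, their cost is
$$\sum_{J\text{ bad}}\varphi(2D_J)\le2^QS_n\longrightarrow0.$$

The two families together cover $X(I)$, and their radii tend to zero along the subsequence. Hence
$$\mathcal H^\varphi(X(I))\le6^Q/c_0\qquad\text{almost surely.}$$

## 5. The lower bound

Fix $t\in I$ and $r>0$, and let $T=\mu(B(X(t),r))$. For integers $p\ge1$,
$$
\mathbb E\,T^p=\int_{I^p}\mathbb P\big(X(s_1),\dots,X(s_p)\in B(X(t),r)\big)\,ds_1\cdots ds_p .
$$
Let $\Gamma=\{0,t,s_1,\dots,s_{p-1}\}$, and condition on $X(t),X(s_1),\dots,X(s_{p-1})$. The coordinates of $X(s_p)$ are then independent Gaussian variables. By (C2), their variance is at least $\kappa\min_{z\in\Gamma}\rho(s_p-z)^2$. Bounding the Gaussian density by its maximum, we see that the conditional probability of $X(s_p)\in B(X(t),r)$ is at most
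$$C\sum_{z\in\Gamma}\min\big\{1,(r/\rho(s_p-z))^d\big\}.$$

By scaling, $\lambda\{\rho\le a\}=\omega a^Q$, where $\omega=\lambda\{\rho\le1\}$. Since $d>Q$,
$$
\int_{\mathbb R^N}\min\big\{1,(r/\rho(s))^d\big\}\,ds=\int_0^1\omega\,(ry^{-1/d})^Q\,dy=\frac{\omega d}{d-Q}\,r^Q .
$$
As $\Gamma$ has at most $p+1$ points, integrating over $s_p$ gives $\mathbb E\,T^p\le(p+1)Ar^Q\,\mathbb E\,T^{p-1}$ for a constant $A$. Hence $\mathbb E\,T^p\le(p+1)!\,(Ar^Q)^p$, and
$$
\mathbb E\exp\Big(\frac T{2Ar^Q}\Big)\le\sum_{p\ge0}(p+1)2^{-p}=4 .
$$
Markov's inequality now gives
$$
\mathbb P\Big(\mu(B(X(t),2^{-k}))>4A\,2^{-kQ}\log k\Big)\le4k^{-2}.\tag{5}
$$

For $n\ge4$, consider the increasing random sets
$$
F_n=\big\{t\in I:\ \mu(B(X(t),2^{-k}))\le4A\,2^{-kQ}\log k\ \text{ for all }k\ge n\big\}.
$$
By (5) and the Borel–Cantelli lemma, each $t\in I$ almost surely lies in $\bigcup_nF_n$. By Fubini's theorem, $\lambda(F_n)\uparrow1$ almost surely. Rounding $r$ up to a power of two shows that, with $A'=2^{Q+3}A$,
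$$\mu(B(X(t),r))\le A'\varphi(r)\qquad(t\in F_n,\ 0<r\le2^{-n}).$$

Let balls $B_i$ of radii $r_i<2^{-n-1}$ cover $X(I)$. If $B_i$ contains a point $X(t)$ with $t\in F_n$, then $B_i\subset B(X(t),2r_i)$, so $\mu(B_i)\le A'\varphi(2r_i)$. The preimages of these balls cover $F_n$. Therefore
$$\lambda(F_n)\le A'\sum_i\varphi(2r_i).$$
It follows that $\mathcal H^\varphi(X(I))\ge\lambda(F_n)/A'$. Letting $n\to\infty$ gives
$$\mathcal H^\varphi(X(I))\ge1/A'\qquad\text{almost surely.}$$
Together with Section 4, this proves the theorem. ∎

## 6. Remarks

1. Stationarity of increments was needed only to obtain the bound
$$\big|\mathbb E\,(Y(s)-Y(t))(Y(s')-Y(t))\big|\le Cab\,(b/a)^\beta$$
for $s,s',t\in I$ with $\rho(s-t)\le a$, $\rho(s'-t)\le b$ and $0<b\le a\le1$. The same proof therefore applies to any centered Gaussian field on $I$ that satisfies (C1), (C2) and this bound for some $\beta>0$. No decomposition into independent pieces, of the kind assumed in [2, 5], is required.

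2. Proposition 3 does not recover Talagrand's estimate for the maximal oscillation, which has other uses such as Chung's law of the iterated logarithm. The proof above shows that the Hausdorff measure theorem does not need that estimate.

3. The paper [6] also gives a spectral criterion for (C1) and (C2). That is a separate result, and neither proof of the theorem uses it.
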